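# Loschmidt Echo in Localized Spin Chains: Proof of the Power Law and Its Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** A qubit attached to a localized spin chain is expected to lose coherence as a power of time. This prediction for the Loschmidt echo $S(t)$ has rested on dephasing arguments and numerics. We prove it for the random-field XX chain at every disorder strength, and for an interacting chain obtained by Ising coupling to a second spin species. The averaged modulus of the echo is at most a negative power of $t$ for the Néel state, and lies between two such powers for random spin configurations. For the XX chain we also determine the exponent in a typical sample. It is an energy-resolved Mahler measure, and lies between the previously proposed Rényi-entropy value and twice that value. For uniform polarization it has a closed form, strictly larger than the proposed value. For pure states, the matching lower bound on the typical echo requires a vanishingly small depolarization. The XXZ chain at fixed nonzero interaction remains open.

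## I. Introduction

Thermalizing and localized quantum systems respond very differently to a small change of the Hamiltonian. A standard measure of this response is the Loschmidt echo $S(t)$, the overlap of two copies of a state evolved with and without a perturbation [1]. For a local perturbation it is also the coherence of an attached qubit, accessible by Ramsey interferometry [2].

A localized system has local integrals of motion [3], and a local perturbation shifts the energy of a distant one by an exponentially small amount. Serbyn and Abanin [4] argued that about $\xi\ln t$ of them dephase by time $t$. For a perturbation at the end of a chain they obtained

$$\langle|S(t)|\rangle\propto t^{-\xi s_2/2},\tag{1}$$

where $\xi$ is the decay length of the shifts and $s_2$ is the second diagonal Rényi entropy per site. Their derivation drops the off-diagonal part of the perturbation, takes the state to be a product in the basis of integrals of motion, and treats the oscillating terms as unrelated. They observed power laws numerically, with and without interactions. Vardhan *et al.* [5] found the same behavior from first-order perturbation theory and numerics, with an exponent proportional to the localization length at weak disorder and an undetermined prefactor. Starting from the ground state, the echo saturates instead [6].

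To our knowledge the power law has not been proved for any microscopic chain, even the Anderson insulator. Rigorous work on localized chains [7,8] mainly shows that the dynamics is slow. Decay of the echo requires the opposite kind of estimate: the small level shifts must be nonzero and free of resonances.

In this paper we supply that estimate. We show that the fields near the qubit randomize the phases of many distant orbitals simultaneously, because the relevant Jacobian contains a Cauchy determinant. This gives power-law bounds on $\langle|S|\rangle$ without any of the approximations above (Theorem 1). It also gives the exponent of the typical echo in the Anderson insulator (Theorem 2), which differs from the one in Eq. (1).

Section II introduces the model, and Section III states the dephasing mechanism. Sections IV and V treat the averaged and the typical echo. Section VI summarizes the results and their limits. The Appendices prove three lemmas.

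## II. General setup and microscopic model

We consider the chain

$$H=\sum_{x\ge1}\Big[\sigma^+_x\sigma^-_{x+1}+\sigma^-_x\sigma^+_{x+1}+\tfrac{J_z}{2}\sigma^z_x\sigma^z_{x+1}+(w_x+\lambda\tau^z_x)\sigma^z_x\Big],\tag{2}$$

with independent fields $w_x$ uniform in $[-W,W]$, $W>0$. For $g\neq0$ the echo is

$$S(t)=\operatorname{tr}\big[\rho\,e^{i(H+g\sigma^z_1)t}e^{-i(H-g\sigma^z_1)t}\big].\tag{3}$$

At $\lambda=0$ this is the setup of Ref. [4]. We set $J_z=0$ except at the end of Sec. IV. For $\lambda\neq0$ the model is an interacting chain of Falicov–Kimball type, whose second species $\tau^z_x$ is conserved, as in Refs. [9].

The $\tau$ spins start in any fixed state. The $\sigma$ spins start in an independent product state, diagonal in $\sigma^z$, in which spin $x$ is up with probability $f_x$. Values $f_x\in\{0,1\}$ give pure configurations. Brackets denote the average over the fields and over any randomness in $f$.

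The echo is a convex combination of its values at fixed $\tau^z$. For each of these, the Jordan–Wigner transformation gives

$$S=e^{-2igt}\det[1+(U-1)f],\qquad U=e^{ih_+t}e^{-ih_-t},\qquad h_\pm=h\pm2g\,e_1e_1^T.\tag{4}$$

Here $f=\operatorname{diag}(f_x)$, $e_x$ is a site vector, and $h$ has unit hopping and potential $u_x=2w_x+2\lambda\tau^z_x$. Let $D$ bound the spectral width of these matrices.

We use the following known facts about the restriction $h_\Lambda$ to an interval, with eigenpairs $(E_j,\chi_j)$. The first two hold uniformly in $\Lambda$ and in a bounded nonrandom background potential.

* **Localization** [10]. For some $\mu>0$,
$$\Big\langle\sum_j|\chi_j(x)\chi_j(y)|\Big\rangle\le Ce^{-\mu|x-y|}.\tag{5}$$
One may take $\mu\to\infty$ as $W\to\infty$ [11].
* **Wegner and Minami estimates** [12]. The mean number of levels in an interval $I$ is at most $C|\Lambda||I|$. The probability that some level spacing is below $\delta$ is at most $C|\Lambda|^2\delta$.
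* **Thouless formula** [11]. At $\lambda=0$ the Lyapunov exponent is $\gamma(E)=\int\ln|E-E'|\,\varrho(E')\,dE'$, where $\varrho$ is the density of states. It is positive and continuous. We write $\xi(E)=1/[2\gamma(E)]$.

Throughout, $t$ is large and $N=\ln t$. The constants $c,C>0$ may depend on the model and on the law of $f$, but not on $t$ or the chain length.

Only a logarithmic part of the chain matters, as in the zero-velocity bounds of Ref. [7]. The many-body echo operator has generator $2g\sigma^z_1(s)=2g[2c^\dagger(v_s)c(v_s)-1]$, where $v_s=e^{ih_-s}e_1$. Cutting the chain after site $L$ changes $v_s$ in norm by at most $s\sum_j|\chi_j(1)\chi_j(L)|$, with $\chi_j$ the eigenvectors of the cut $h_-$. Hence the echo $S_L$ of the cut chain obeys

$$\langle|S-S_L|\rangle\le Ct^2e^{-\mu L}.\tag{6}$$

We take $L=\lceil C_1N\rceil$ with $C_1$ large, so the error is an arbitrarily high power of $1/t$. All results hold for every chain of length at least $L$, and therefore in the thermodynamic limit. Below, $h$ and $U$ refer to the cut chain.

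## III. Dephasing of localized orbitals

Fix $\tau^z$ and consider a block $\Lambda=[y+1,y+\ell]\subset[1,L]$ with orbitals $(E_j,\chi_j)$. The first $n=2\ell+1<y$ sites of the chain will serve as a source of randomness. Let $h_R$ be the restriction of $h$ to $[n+1,L]$.

Choose $k\le\ell/8$ such that $L^2\sqrt\varepsilon\to0$, where $\varepsilon=e^{-\mu k/4}$. The *core* of $\Lambda$ is the block without $k$ sites at each end. An orbital is *interior* if $|\chi_j|\le\varepsilon$ at both end sites. The first lemma is a block approximation of the kind used for level statistics [13].

**Lemma 1.** *The following hold except on an event of probability $CL^2\sqrt\varepsilon+Ce^{-\mu(y-n)/2}$, which depends only on $h_R$.*

*(a) All but at most $2k+1$ orbitals are interior. For $x$ in the core, $e_x$ lies within $2\varepsilon$ of their span.*

*(b) The level spacings of $h_R$ are at least $\sqrt\varepsilon$. The interior orbitals correspond to distinct eigenpairs $(\tilde E_j,\psi_j)$ of $h_R$, with $|\tilde E_j-E_j|\le2\varepsilon$ and $\|\psi_j-\chi_j\|\le8\sqrt\varepsilon$. Their energies satisfy*
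$$\mathcal V=\prod_{i<j}|\tilde E_i-\tilde E_j|\ge e^{-C\ell^2}.$$

*(c) The amplitudes $r_j=\psi_j(n+1)$ satisfy $e^{-Cy}\le|r_j|\le2e^{-\mu(y-n)/2}$.*

The second lemma is the main step. It says that orbitals with large $tr_j^2$ acquire independent uniform phases.

**Lemma 2.** *There are constants $C_0$ and $a$ with the following property. Put $B=e^{C_0\ell}$ and let $q\ge1$. Fix $h_R$ so that the conclusions of Lemma 1 hold and all $|r_j|\le B^{-aq}$. Then the range of $(w_1,\dots,w_n)$ can be divided into cells such that, apart from cells of total probability $B^{-1/4}$, on each cell:*

*(a) every interior orbital has a real phase $\theta_j$ with*
$$\|U\chi_j-e^{i\theta_j}\chi_j\|\le C\sqrt\varepsilon,\qquad|\theta_j|\le B^a\,tr_j^2;$$

*(b) there is a set $A$, containing all but fewer than $\ell/q$ of the interior orbitals, such that the variables $e^{i\theta_j}$ with $j\in A$ and $tr_j^2\ge B^{aq}$ are jointly within total variation distance $1/B$ of independent uniform phases, conditionally on the cell.*

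The proofs are in Appendices B and C.

## IV. Decay of the averaged echo

Let the initial state be a pure configuration whose spins are drawn independently, up with probability $\bar f_x$. We assume that $\bar f$ is periodic and is not identically $0$ or identically $1$. The Néel state is the case $\bar f=(1,0,1,0,\dots)$.

**Theorem 1.** *For every $W>0$, $g\ne0$ and $\lambda$, and all large $t$,*
$$\langle|S(t)|\rangle\le t^{-c}.\tag{7}$$
*The lower bound $\langle|S(t)|\rangle\ge t^{-C}$ holds if $0<\bar f_x<1$ for all $x$. It holds for every $\bar f$, including the Néel state, if $\lambda=0$ and $W$ is large enough.*

### Upper bound

By Eq. (6) and the triangle inequality, it suffices to treat the cut chain at fixed $\tau^z$. Now $f=P$ is a projector. Taking the determinant on its range and using $1-x\le e^{-x}$,

$$|S_L|^2=\det\big[1-PU^\dagger(1-P)UP\big]\le e^{-X},\qquad X=\tfrac12\|[P,U]\|_{\rm HS}^2.\tag{8}$$

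We show that $X\ge cN$ except with probability $t^{-c}$.

By Hoeffding's inequality, for some $\omega\in(0,1)$ a block of length $\ell$ contains at least $\omega\ell$ domain walls, except with probability $e^{-c\ell}$. The initial state enters the constants only through this estimate. Set

$$\kappa=\frac{\omega}{8D^2},\qquad \ell=\lfloor\alpha N\rfloor,\qquad k=\lfloor\kappa\ell\rfloor,\qquad q=\frac1\kappa,\qquad y=\lceil C_2\ell\rceil .$$

First choose $C_2$ so large that Lemma 1(c) gives $|r_j|\le B^{-aq}$. Then choose $\alpha$ so small that it also gives $tr_j^2\ge B^{aq}$. All exceptional events in Lemmas 1 and 2 then have probability at most $t^{-c}$.

The matrix $K_{ij}=\chi_i^TP\chi_j$, over all orbitals of the block, is a projector. Each domain wall contributes $2$ to $\|[h_\Lambda,P]\|^2_{\rm HS}=\sum_{ij}(E_i-E_j)^2K_{ij}^2$. Therefore

$$\sum_{i\ne j}K_{ij}^2\ge\frac{2\omega\ell}{D^2}.$$

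Deleting an index $i$ lowers this sum by at most $2K_{ii}(1-K_{ii})\le1/2$. The set $A$ of Lemma 2 misses at most $3\kappa\ell+1$ orbitals, so the sum restricted to $A$ is at least $\omega\ell/D^2$.

With $z_j=e^{i\theta_j}$, Lemma 2(a) gives $\chi_i^T[P,U]\chi_j=(z_j-z_i)K_{ij}+O(\sqrt\varepsilon)$. Hence

$$X\ge\tfrac12\sum_{i,j\in A}K_{ij}^2|z_i-z_j|^2-o(1).\tag{9}$$

For independent uniform phases, the first term on the right has mean at least $\omega\ell/D^2$. Changing one phase changes it by at most $4K_{ii}(1-K_{ii})\le1$. By McDiarmid's inequality [14], it exceeds half its mean except with probability $e^{-c\ell}$. Lemma 2(b) transfers this estimate to the actual phases, which proves Eq. (7).

### Lower bounds

Suppose that $0<\bar f_x<1$. Draw the $f_x$ independently and uniformly from small intervals centered at $\bar f_x$, and then draw a configuration from the mixed state $f$. This reproduces the original ensemble. By the triangle inequality it suffices to bound $\langle|S(f)|\rangle$ from below.

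The echo of the uncut chain is affine in each $f_x$. Let $S_0$ be its value at $f_1=\dots=f_L=0$. The elementary inequality (A2) gives $\langle|S_0/S|^{1/2}\rangle\le C^L$. The all-down state of the cut chain has an echo of modulus one, so Eq. (6) gives $|S_0|\ge1/2$ with probability $1-o(1)$. Thus $|S|\ge C^{-L}$ with probability at least $1/2$, for a larger $C$. This is a power of $t$.

Now let $\lambda=0$ and let $W$ be large. With probability $4^{-L}$, the first $L$ fields satisfy $|w_x|\ge W/2$ and are negative exactly on the up spins. The spectral projectors of $h_\pm$ onto negative energies then lie within $C(1+|g|)/W$ of $P$. So $\|[P,U]\|\le1/2$ at all times, and Eq. (8) gives $|S_L|\ge2^{-L}$. Therefore

$$\langle|S|\rangle\ge8^{-L}-Ct^2e^{-\mu L}.$$

The first term dominates once $\mu>1+\ln8$ and $C_1\ge3$. ∎

### The XXZ chain

Two statements extend to $J_z\neq0$. First, the lower bound for $0<\bar f_x<1$ used only Eq. (6) and the fact that the all-down state is an eigenstate. It therefore holds whenever the XXZ chain has a logarithmic light cone in the sense of Eq. (6).

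Second, the commutator of the $J_z$ term with the freely evolved $\sigma^z_1(s)$ has norm at most $C|J_z|\sum_x|v_s(x)|$. Its mean is at most $C|J_z|$ by Eq. (5). Two applications of Duhamel's formula give, unconditionally,

$$\langle|S(t)|\rangle\le t^{-c}+C|J_z|t^2.\tag{10}$$

The power-law bound thus persists over a time window that diverges as $J_z\to0$.

## V. Exponent of the typical echo

We now set $\lambda=0$. For a real symmetric matrix $0\le K\le1$ and $Z=\operatorname{diag}(z_j)$, define

$$F_K(z)=\det[1+(Z-1)K]=\sum_Ip(I)\prod_{j\in I}z_j,\qquad\mathcal M(K)=-\overline{\ln|F_K|}.\tag{11}$$

The bar averages over independent uniform phases, so $-\mathcal M$ is the logarithmic Mahler measure of $F_K$ [15]. If $K$ is the one-body density matrix of a set of orbitals, $p(I)$ is the probability that exactly those in $I$ are occupied. Write $S_2=-\ln\sum_Ip(I)^2$ and $S_\infty=-\ln\max_Ip(I)$.

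**Lemma 3.** *Let $K$ have size at most $\ell$, with $\ell\geq2$.*

*(a) $\frac12S_2\le\mathcal M\le S_\infty\le\min(S_2,\ell\ln2)$.*

*(b) The variance of $\ln|F_K|$ is at most $C\ell$, and $\overline{\|[1+(Z-1)K]^{-1}\|^{1/2}}\le C\ell^2$. Both bounds remain true if some of the $z_j$ are fixed at $1$.*

*(c) Replacing $K$ by another such matrix changes $\mathcal M$ by at most $C\ln\ell$ times the rank of the difference. Deleting an index counts as rank two.*

The proof is in Appendix A.

Let the $f_x$ be independent of each other and of the fields, with laws periodic in $x$. They may be nonrandom. Their means should not be all $0$ or all $1$. For a block whose length $\ell$ is a multiple of the period, let $K(s)$ be the matrix $\chi_i^Tf\chi_j$ restricted to the orbitals with $\xi(E_j)>s$. These are the orbitals that have dephased by time $t$ if the block sits at distance $s\ln t$. Define

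$$b_\ell=\frac1\ell\int_0^\infty\big\langle\mathcal M(K(s))\big\rangle\,ds.\tag{12}$$

This is a static quantity and does not involve $g$.

**Theorem 2.** *For every $W>0$ and $g\ne0$, the limit $b=\lim b_\ell$ exists and is positive, and $|b-b_\ell|\le C\ell^{-1/7}$. With probability at least $1-C(\ln t)^{-1/60}$,*
$$\frac{\ln|S(t)|}{\ln t}\le-b+C(\ln t)^{-1/70}.\tag{13}$$
*With the same probability, $\big|\ln|S(t)|/\ln t+b\big|\le C(\ln t)^{-1/70}$ in each of these cases:*

*(i) the $f_x$ have bounded probability densities;*

*(ii) $f_x\le\frac12-\delta$ for all $x$, or $f_x\ge\frac12+\delta$ for all $x$, with $\delta>0$;*

*(iii) $f$ is arbitrary, but the state is prepared with $\tilde f_x=(1-N^{-3})f_x+N^{-3}\zeta_x$, where the $\zeta_x$ are independent and uniform in $[0,1]$.*

Replacing $\mathcal M$ by $S_2/2$ in Eq. (12) gives the energy-resolved form of the exponent in Eq. (1). By Lemma 3(a), $b_\ell$ lies between that value and twice that value.

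For uniform polarization $f_x=\nu\in(0,1)$ we have $K=\nu\mathbb 1$, and Jensen's formula gives

$$b=\bar\xi\,\ln\frac1{\max(\nu,1-\nu)},\qquad\bar\xi=\int\frac{\varrho(E)\,dE}{2\gamma(E)}.\tag{14}$$

The Rényi formula would give $-\frac12\bar\xi\ln[\nu^2+(1-\nu)^2]$. This is strictly smaller, by a factor of two at $\nu=1/2$. Equation (1) was proposed for the disorder average, and we conclude that it does not describe a typical sample. At $\nu=1/2$, Eq. (14) gives $b=\bar\xi\ln2$. For a boundary impurity, this fixes the constant left open in the product-of-cosines approximation of Ref. [5].

### Proof of Theorem 2

Take $N^{1/10}\le\ell\le N^{1/5}$, $k=\lceil\ln^2N\rceil$ and $q=\ell$. Then $\varepsilon$ is smaller than every power of $1/N$, and $B^{aq}\le e^{CN^{2/5}}$.

Since $b_\ell\le\max\xi$, we can choose $C_1>\max\xi$ so that the error (6) is negligible compared with $t^{-b_\ell-1}$. Tile $[1,L]$ by blocks $\Lambda_i$ with $y=i\ell$. Discard those with $y<N^{2/3}$, and an incomplete last block. Lemmas 1 and 2 apply to each remaining block, and $A$ contains all its interior orbitals.

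**Step 1: which orbitals dephase.** We claim that, except with probability $C\ell N^{-1/3}$, all interior orbitals of a given block satisfy

$$\big|\ln r_j^2+y/\xi(E_j)\big|\le\tfrac12N^{2/3}.\tag{15}$$

Let $\Lambda'=[n+1,y]$. The eigenvalue equation gives

$$|\psi_j(y+1)|=|r_j\det(h_{\Lambda'}-\tilde E_j)|.\tag{16}$$

The energies $E_j$ are independent of $h_{\Lambda'}$. By Wegner's estimate they all lie at least $N^{-2}$ from its spectrum, except with probability $C\ell/N$. We may then replace $\tilde E_j$ by $E_j$ in the determinant, at the cost of a factor $1+o(1)$.

On the same event, $|\psi_j(y)|\le2N^2|\psi_j(y+1)|$. The three-term recursion amplifies by at most $e^{C\ell}$ across the block, where $\psi_j$ has norm at least $1/2$. Hence $e^{-C\ell}\le|\psi_j(y+1)|\le1$.

For fixed $E$, the variable $\ln|\det(h_{\Lambda'}-E)|$ has variance at most $CN$ by Eq. (A3). Its mean is $|\Lambda'|\gamma(E)+O(\ln N)$. To see this, note that by interlacing the mean level counting function of $h_{\Lambda'}$ differs from $|\Lambda'|\int^E\varrho$ by at most $2$. Then apply the Thouless formula, using Wegner's estimate within $1/|\Lambda'|$ of the singularity. Chebyshev's inequality now proves Eq. (15).

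Call an orbital *active* if $\xi(E_j)>y/N$, and *marginal* if $|N-y/\xi(E_j)|\le N^{2/3}$. A given energy is marginal for at most $CN^{2/3}/\ell$ block positions. The blocks are identically distributed, so the expected fraction that contain a marginal orbital is at most $C\ell N^{-1/3}$.

In a block without marginal orbitals, Eq. (15) gives $tr_j^2\ge B^{aq}$ for active interior orbitals. For inactive ones it gives $|\theta_j|\le\sqrt\varepsilon$.

**Step 2: the contribution of one block.** Set $z_j=e^{i\theta_j}$ for active interior orbitals, and $z_j=1$ for all others. Let $f^{(i)}$ be $f$ restricted to the core of $\Lambda_i$, and define

$$Z_i=\sum_jz_j\chi_j\chi_j^T,\qquad M_i=1+(Z_i-1)f^{(i)}.$$

Lemmas 1(a) and 2(a) give

$$\|(U-Z_i)e_x\|\le C\sqrt{\ell\varepsilon}\qquad\text{for }x\text{ in the core.}\tag{17}$$

Let $\mathcal M_i=\mathcal M(K(y/N))$, computed in $\Lambda_i$. The determinant of $M_i$ has the form (11), with a matrix obtained from $K(y/N)$ by changes of total rank $O(k)$. By Lemmas 2(b) and 3 and the inequalities of Chebyshev and Markov,

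$$\big|\ln|\det M_i|+\mathcal M_i\big|\le\ell^{2/3},\qquad\|M_i^{-1}\|\le\ell^5,\tag{18}$$

except with probability $C\ell^{-1/3}$.

Call a block *good* if it has no marginal orbital and none of the exceptional events above occurs. Let $Y$ be the complement in $[1,L]$ of the cores of the good blocks. Then $\langle|Y|\rangle\le CN^{1-1/30}$. Hence $|Y|\le N^{1-1/60}$ except with probability $CN^{-1/60}$.

**Step 3: summing the blocks.** Let $f_Y$ be $f$ set to zero on $Y$. Put $M=1+(U-1)f$ and $M_Y=1+(U-1)f_Y$.

By Eq. (17), $M_Y$ is the direct sum of the good $M_i$ and an identity matrix, up to an error whose trace norm is smaller than every power of $1/N$. Equation (18) and $0\le\mathcal M_i\le\ell\ln2$ then give

$$\|M_Y^{-1}\|\le2\ell^5,\qquad\ln|\det M_Y|=-\sum_i\mathcal M_i+O(N^{1-1/60}),$$

where the sum runs over all complete blocks.

The $\mathcal M_i$ are independent, so their sum has variance at most $CN\ell$. By Lemma 3(c), the function $s\mapsto\langle\mathcal M(K(s))\rangle$ has total variation at most $C\ell\ln\ell$. The mean of the sum is a Riemann sum for this function, and equals $Nb_\ell+O(\ell\ln\ell)$. Thus, except with probability $CN^{-1/60}$,

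$$\ln|\det M_Y|=-Nb_\ell+O(N^{1-1/60}).\tag{19}$$

**Step 4: restoring the omitted sites.** The difference $M-M_Y$ has rank at most $|Y|$ and norm at most $2$. Therefore

$$|\det M|\le(1+4\ell^5)^{|Y|}\,|\det M_Y|.\tag{20}$$

For the reverse inequality in case (ii), write $M=(1-f)+Uf$. This gives $\|M^{-1}\|\le1/(2\delta)$, and the same rank argument applies with $M$ and $M_Y$ exchanged.

In case (i), let $\beta\ge1$ bound the densities. Summing Eq. (A2) over all subsets $Y'$ of $[1,L]$ gives

$$\Big\langle\sum_{Y'}(C\sqrt\beta L)^{-|Y'|}\,\Big|\frac{\det M_{Y'}}{\det M}\Big|^{1/2}\Big\rangle\le(1+1/L)^L\le e.$$

With probability at least $1-e/L$, the bound

$$|\det M|\ge L^{-2}(C\sqrt\beta L)^{-2|Y'|}\,|\det M_{Y'}|\tag{21}$$

therefore holds for all $Y'$ at once. In particular it holds for the random set $Y$.

In case (iii), replacing $f$ by $\tilde f$ changes $M_Y$ by at most $2LN^{-3}$ in trace norm. Since $\|M_Y^{-1}\|\le2N$, Eqs. (19) and (20) are unaffected, up to constants. Conditionally on $f$, Eq. (21) holds with $\beta=N^3$.

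In all three cases we obtain

$$\ln|S|=-Nb_\ell+O(N^{1-1/60}\ln N),\tag{22}$$

and the upper bound holds for every $f$.

**Step 5: the limit.** Given $\ell\le\ell'\le\ell^2$, choose $N=\ell^{10}$. In case (iii), Eq. (22) holds for both block lengths on a common event of positive probability. Hence $|b_\ell-b_{\ell'}|\le C\ell^{-1/7}$. Summing along $\ell,\ell^2,\ell^4,\dots$ proves convergence at the stated rate. Taking $\ell\approx N^{1/10}$ in Eq. (22) gives the stated errors.

Finally, $\tilde f$ is a mixture of configurations whose mean domain-wall density is bounded below uniformly in $t$. Equation (7) therefore applies to it, and comparison with Eq. (22) gives $b>0$. ∎

## VI. Summary and outlook

We proved power-law decay of the Loschmidt echo in the Anderson insulator and in an interacting chain with a conserved second species, at arbitrary disorder strength and impurity coupling. In the Anderson insulator we also identified the typical exponent. It modifies Eq. (1) in two ways: each energy dephases out to its own distance $\xi(E)\ln t$, and a Mahler measure replaces half the Rényi entropy. Off-diagonal terms, which we kept throughout, do not affect the exponent.

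Three questions remain open.

1. For the XXZ chain at fixed $J_z\ne0$, we have only the conditional lower bound and the finite-time estimate (10). A proof for all times would need an analogue of Lemma 2 for many-body level shifts.
2. The exponent of $\langle|S|\rangle$ may be affected by rare samples. Theorem 1 bounds it but does not determine it.
3. For an exactly pure state, such as the Néel state, we proved that the typical decay is at least as fast as $t^{-b}$. Equality was proved only after a depolarization of size $(\ln t)^{-3}$ per spin.

## Appendix A: Polynomials in random variables

The estimates here combine Mahler's coefficient inequalities [15] with the fractional moments used in localization theory [11].

Let $x_1,\dots,x_n$ be independent real variables with densities at most $\beta$, where $\beta\ge1$. Let $F\neq0$ be a polynomial with complex coefficients. For one variable, $\langle|x-\zeta|^{-1/2}\rangle\le C\sqrt\beta$ for every complex $\zeta$.

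Suppose that $F$ has degree at most $d$ in each variable and lexicographically leading coefficient $a_F$. Factorize in one variable, apply Hölder's inequality to the linear factors, and repeat with the leading coefficient in that variable. This gives

$$\langle|a_F/F|^{1/(2d)}\rangle\le(C\sqrt\beta)^n.\tag{A1}$$

For $x\in[0,1]$ we also have $\langle|a_1x+a_0|^{-1/2}\rangle\le C\sqrt\beta\,|a_0|^{-1/2}$, as follows by treating $|a_0|\ge2|a_1|$ and $|a_0|<2|a_1|$ separately. Suppose that $F$ is affine in each $x_i\in[0,1]$, and let $F_Y$ be its value when the variables in $Y$ are set to zero. Iteration gives

$$\langle|F_Y/F|^{1/2}\rangle\le(C\sqrt\beta)^{|Y|}.\tag{A2}$$

If $x$ is uniform on a fixed interval or on the unit circle, the variance of $\ln|x-\zeta|$ is bounded uniformly in $\zeta$. For $F$ affine in each of $n$ such variables, the Efron–Stein inequality [14] gives

$$\operatorname{Var}\ln|F|\le Cn.\tag{A3}$$

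**Proof of Lemma 3.** (a) Since $\overline{|F_K|^2}=\sum_Ip(I)^2$, concavity of the logarithm gives $\mathcal M\ge S_2/2$. Iterating Jensen's formula $\overline{\ln|a_1z+a_0|}=\ln\max(|a_0|,|a_1|)$ gives $\overline{\ln|F_K|}\ge\ln p(I)$ for every $I$. The last inequality in (a) is immediate.

(b) The variance bound is Eq. (A3). Put $G=[1+(Z-1)K]^{-1}(Z-1)$, so that $[1+(Z-1)K]^{-1}=1-GK$. The matrix $G$ vanishes outside the indices with random phases. On those indices,

$$G=\big[\operatorname{diag}\big((z_j-1)^{-1}\big)+K\big]^{-1}.$$

Thus $G$ is symmetric. Each $(z_j-1)^{-1}$ has real part $-1/2$ and a Cauchy-distributed imaginary part.

Both $G_{ii}$ and the minor $G_{ii}G_{jj}-G_{ij}^2$ are ratios of a leading coefficient to the determinant of $G^{-1}$, viewed as a polynomial in one or two of these variables. By Eq. (A1), they have bounded moments of order $1/2$. Since

$$|G_{ij}|\le\tfrac12(|G_{ii}|+|G_{jj}|)+|G_{ii}G_{jj}-G_{ij}^2|^{1/2},$$

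so does $G_{ij}$. Summing over entries gives $\overline{\|G\|^{1/2}}\le C\ell^2$.

(c) We have $F_{K'}/F_K=\det[1+G(K'-K)]$. Its modulus is at most $(1+\|G\|)^{\operatorname{rank}(K'-K)}$, and $\overline{\ln(1+\|G\|)}\le C\ln\ell$ by (b). Exchanging $K$ and $K'$ gives the other direction. Deleting an index is equivalent to setting its row and column to zero. ∎

## Appendix B: Orbitals of a block

We prove Lemma 1.

(a) By Eq. (5) and Markov's inequality, except with probability $C\ell\varepsilon^2$ we have $\sum_j|\chi_j(x)\chi_j(x')|\le\varepsilon^2$ for every core site $x$ and both end sites $x'$. The sum of $|\chi_j(x)|$ over non-interior orbitals is then at most $2\varepsilon$. This proves the statement about $e_x$. Summing $\chi_j(x)^2$ over these orbitals and all sites bounds their number by $2k+4\ell\varepsilon^2\le 2k+1$.

(b) The spacing bound is Minami's estimate. An interior orbital satisfies $\|(h_R-E_j)\chi_j\|\le2\varepsilon$. So one eigenvalue of $h_R$ lies within $2\varepsilon$ of $E_j$, and all others are at least $\sqrt\varepsilon/2$ away. This gives the estimate on $\psi_j$. Orthogonality of the $\chi_j$ makes the $\psi_j$ distinct.

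For the product we use a classical identity for Jacobi matrices. The ratio $\chi_j(y+x)/\chi_j(y+1)$ is a monic polynomial of degree $x-1$ in $E_j$. The matrix of all orbitals is orthogonal, so taking its determinant gives

$$\prod_j|\chi_j(y+1)|\,\prod_{i<j}|E_i-E_j|=1.$$

The product of all differences is therefore at least $1$. Each omitted factor is at most $D$, and $|\tilde E_i-\tilde E_j|\ge|E_i-E_j|/2$. Hence $\mathcal V\ge(2D)^{-\ell^2}$.

(c) Starting from site $n+1$, the recursion amplifies by at most $e^{Cy}$ up to the end of the block. This gives the lower bound. By Eq. (5),

$$\sum_{x\in\Lambda}\sum_j|\psi_j(n+1)\psi_j(x)|\le e^{-\mu(y-n)/2}$$

except with probability $Ce^{-\mu(y-n)/2}$. Since $\sum_{x\in\Lambda}|\psi_j(x)|\ge1/2$, the upper bound follows. ∎

## Appendix C: Randomization of phases by the boundary fields

We prove Lemma 2. Let $m$ be the number of interior orbitals, so that $\ell/2\le m\le\ell$. Use $u=(u_1,\dots,u_n)$ as coordinates; it is uniform on a cube.

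Choose $C_0$ so that $B$ exceeds a sufficiently high power of each factor $C^n$ below, and so that $1/B\le\sqrt\varepsilon$ and $\mathcal V\ge B^{-m}$. Exponents written $O(1)$ or $O(q)$ have numerical constants independent of $a$, which is chosen last.

**Level shifts.** Let $d^\pm_x(E)$ be the determinant of $h_\pm-E$ on $[1,x]$, with $d_0^\pm=1$. Let $G_j(E)$ be the resolvent $(h_R-E)^{-1}$ with the term of $\psi_j$ removed, and let $\Sigma_j$ be its diagonal entry at site $n+1$. Define

$$Q_j^\pm=d_n^\pm-\Sigma_jd^\pm_{n-1},\qquad\Gamma_j^\pm=d^\pm_{n-1}/Q_j^\pm .$$

For $|E-\tilde E_j|\le1/(2B)$ and complex $u$ within distance one of the cube, we have $|d_x^\pm|\le B$, $\|G_j\|\le2B$ and $|Q_j^\pm|\le3B^2$.

The polynomial $Q^\pm_j(\tilde E_j,u)$ is affine in each $u_x$ and has leading coefficient one. By Eq. (A1), except with probability $2mC^nB^{-1/2}$,

$$|Q_j^\pm(\tilde E_j,u)|\ge1/B\quad\text{for all }j\text{ and both signs.}\tag{C1}$$

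Let $u^0$ satisfy (C1). Cauchy's estimates give $|Q_j^\pm|\ge1/(2B)$ whenever $|E-\tilde E_j|$ and $\|u-u^0\|_\infty$ are at most $B^{-6}$. By the contraction principle, the equation

$$E=\tilde E_j-r_j^2\,\Gamma_j^\pm(E,u)\tag{C2}$$

has a solution $E_j^\pm(u)=\tilde E_j+O(r_j^2B^2)$ that is analytic in $u$.

For real $u$ this solution is an eigenvalue of $h_\pm$. Substitution shows that an eigenvector is given by $(-1)^{n+1-x}r_jd^\pm_{x-1}/Q_j^\pm$ on sites $x\le n$, and by $\psi_j+r_j\Gamma_j^\pm G_je_{n+1}$ on the remaining sites. Both eigenvectors lie within $|r_j|B^{O(1)}$ of $\psi_j$. This proves the first estimate in (a), with $\theta_j=t(E_j^+-E_j^-)$.

The Wronskian $d^+_{x-1}d^-_x-d^-_{x-1}d^+_x$ is independent of $x$ and equals $-4g$. Hence $\Gamma_j^+-\Gamma_j^-=-4g/(Q_j^+Q_j^-)$. Subtracting the two equations (C2) gives

$$\theta_j=\frac{4g\,t\,r_j^2}{R_j(u)}\,[1+\delta_j(u)],\qquad R_j(u)=Q_j^+(\tilde E_j,u)\,Q_j^-(\tilde E_j,u),\tag{C3}$$

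where $\delta_j$ is analytic and $|\delta_j|\le r_j^2B^{O(1)}$. This completes (a).

**The Jacobian.** Consider the $m\times m$ matrix $\mathcal J_{jp}=\partial\ln R_j/\partial u_{2p}$ and the polynomial

$$\mathcal P=\det\mathcal J\,\prod_jR_j=\det\big(\partial R_j/\partial u_{2p}\big).$$

It has degree at most $2m$ in each variable. We extract its top coefficient in all variables other than $u_2,u_4,\dots,u_{2m}$.

Each $Q_j^\pm$ is a tridiagonal determinant, in which $g$ enters only at site $1$ and $\Sigma_j$ only at site $n$. The sites $2,4,\dots,2m$ are mutually nonadjacent and include neither of these two. So the top coefficient of $Q_j^\pm$ is $\prod_p(u_{2p}-\tilde E_j)$. By Cauchy's determinant formula, that of $\mathcal P$ is

$$2^m\prod_{j,p}(u_{2p}-\tilde E_j)^2\,\det\Big[\frac1{u_{2p}-\tilde E_j}\Big]=\pm2^m\,\mathcal V\prod_{j,p}(u_{2p}-\tilde E_j)\prod_{p<p'}(u_{2p}-u_{2p'}).$$

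Thus $\mathcal P$ has a lexicographically leading coefficient of modulus $2^m\mathcal V$. Equation (A1) with $d=2m$ shows that, except with probability $C^nB^{-1/2}$,

$$|\mathcal P|\ge\mathcal VB^{-2m}\ge B^{-3m}.\tag{C4}$$

Let $u^0$ satisfy (C1) and (C4). There $|R_j|\le B^5$ and $\|\mathcal J\|\le B^7$, so $|\det\mathcal J|\ge B^{-8m}$. Put $m'=m+1-\lceil m/q\rceil$. The product of the $\lceil m/q\rceil$ smallest singular values is at least $B^{-15m}$. Hence the $m'$ largest singular values are all at least $B^{-15q}$.

By the Cauchy–Binet formula, the matrix of the corresponding left singular vectors has an $m'\times m'$ minor of modulus at least $2^{-m/2}$. The singular values of that submatrix are at most one, so each is at least $2^{-m/2}$. Let $A$ be its set of rows. Then $A$ omits fewer than $m/q$ indices, and the rows of $\mathcal J(u^0)$ in $A$ have smallest singular value at least $B^{-16q}$.

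**Equidistribution.** Divide the cube into equal cubic cells of side $\eta\approx B^{-a_1q}$, with $a_1$ a large numerical constant. Keep the cells that contain a point satisfying (C1) and (C4). The others have total probability at most $B^{-1/4}$.

On a retained cell, Eq. (C3) and Cauchy's estimates show that the matrix $-\partial\ln|\theta_j|/\partial u_{2p}$ differs from $\mathcal J(u^0)$ by at most

$$B^{O(1)}\big(\eta+\max_jr_j^2\big)\le B^{-17q}.$$

Its derivatives are at most $B^{O(1)}$. Its rows in $A$ therefore have a smooth right inverse, bounded together with its derivatives by $B^{O(q)}$. Dividing column $j$ of this inverse by $-\theta_j$ gives vector fields $\mathbf v_j$ with

$$\mathbf v_j\cdot\nabla\theta_i=\delta_{ij}\quad(i,j\in A),\qquad|\mathbf v_j|+|\operatorname{div}\mathbf v_j|\le\frac{B^{O(q)}}{tr_j^2}.$$

We finish with the usual integration-by-parts argument for smoothness of a probability law. For a smooth periodic function $\Phi$ of the phases in $A$, we have $\partial_j\Phi=\mathbf v_j\cdot\nabla_u\Phi$. The divergence theorem on the cell gives

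$$\big|\langle\partial_j\Phi\rangle_{\rm cell}\big|\le\|\Phi\|_\infty\Big(\|\operatorname{div}\mathbf v_j\|_\infty+\frac{2m}{\eta}\|\mathbf v_j\|_\infty\Big)\le\|\Phi\|_\infty\frac{B^{O(q)}}{tr_j^2}.\tag{C5}$$

Let $\Psi$ be a smooth function of the phases with $j\in A$ and $tr_j^2\ge B^{aq}$. Average it over these angles one at a time, and integrate each successive difference in its own angle. This writes $\Psi-\overline\Psi=\sum_j\partial_j\Phi_j$ with periodic $\Phi_j$ and $\|\Phi_j\|_\infty\le4\pi\|\Psi\|_\infty$. For $a$ large enough, Eq. (C5) gives

$$|\langle\Psi\rangle_{\rm cell}-\overline\Psi|\le\|\Psi\|_\infty/B,$$

which is (b). ∎
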